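# Urn model of separation of sand with local connections: characteristic times on sparse networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a version of the Lipowski–Droz urn model in which the temperature of a ball is set by its neighbours in a network. The dynamics then has no closed one-dimensional master equation and in general violates detailed balance. We prove that the power laws of the original model survive on every network whose second singular value is below a fixed constant. This includes random regular graphs of large but fixed degree. The critical line, the tricritical point and the limit of stability are displaced. At their new positions the characteristic time of $N$ balls, divided by a multiple of $N^{1/2}$, $N^{2/3}$ or $N^{1/3}$, converges in distribution and with all moments. We identify the limit laws, their means and the crossover windows.

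## I. INTRODUCTION

Sand shaken in a box with two connected compartments may gather in one of them [1]. Eggers traced this effect to the cooling of a dense granular gas by inelastic collisions [2]. Lipowski and Droz reduced the mechanism to an urn model [3]. They located its critical line and tricritical point, and computed numerically the time in which $N$ balls, all placed in one urn, become equally divided. This time grows as $N^z$, with $z=1/2$ on the critical line, $z=2/3$ at the tricritical point and $z=1/3$ at the limit of stability of the asymmetric state.

Shim, Park and Lee derived these exponents from the solution of the first-passage equations [4]. More compartments were studied in [5]. Related scaling laws are known for mean-field magnets [6] and for one-dimensional diffusions near degenerate fixed points [7]. In all these works a few collective variables form a Markov process on their own.

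Lipowski and Droz also proposed to read the urns as two groups of people, and they asked for the effect of local connections. Such connections destroy the reduction to collective variables. Binary dynamics on sparse networks are usually treated by pair approximations [8]. Rigorous mean-field approximations exist for expanders [9], but at fixed degree their error does not vanish with $N$, so they cannot resolve a critical window. For the reversible Ising dynamics, polynomial mixing at criticality has been proved on sparse random graphs [10]. We know of no proof of the three exponents for an irreversible dynamics on graphs of bounded degree.

The aim of this paper is to give such a proof, and to find the whole distribution of the characteristic time. As in percolation on finite graphs [11], the transition point is defined through the network itself. We use the classical method of correctors [12]. The main new ingredient is a bound, uniform in $N$, on high-order derivatives of the solution of the master equation. It is in the spirit of Bakry–Émery gradient estimates and of spectral conditions for Ising models [13], but it needs no Gibbs measure.

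Section II defines the model and states the result. In Section III we reduce the master equation to a diffusion. Section IV deals with the first-passage problem, and Section V contains conclusions.

## II. MODEL AND ITS STEADY STATE

Let $\sigma_i=1$ if ball $i$ is in urn A and $\sigma_i=-1$ if it is in urn B. We write $\langle v\rangle=N^{-1}\sum_iv_i$ and $m=\langle\sigma\rangle$. A *network* is a doubly stochastic $N\times N$ matrix $P$, not necessarily symmetric. Ball $i$ sees the fraction $\nu_i=\sum_jP_{ij}1_{\sigma_j=\sigma_i}$ of its neighbours in its own urn. Its temperature is $T_0+\Delta(1-\nu_i)$, and it changes urns at the rate

$$c_i=w\big(\sigma_i(P\sigma)_i\big),\qquad w(x)=\exp\Big[-\frac1{T_0+\Delta(1-x)/2}\Big].\tag{1}$$

The characteristic time $\tau$ is the first time at which $m\le0$, starting from $m=1$. For $P_{ij}=1/N$ this is the model of [3] in continuous time, and $\mathbb E\tau$ is the quantity called $\tau(N)$ there.

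Put $Q_{ij}=P_{ij}-1/N$, and let $\lambda$ be the Euclidean operator norm of $Q$. On a $d$-regular graph, $P$ is the adjacency matrix divided by $d$. For a random such graph, $\lambda\le(2\sqrt{d-1}+1)/d$ with probability tending to one [14].

It is convenient to use the parameters

$$k=\frac{\Delta}{2T_0+\Delta}\in(0,1),\qquad J=\frac{2\Delta}{(2T_0+\Delta)^2}.$$

Then $\ln[w(-h)/w(h)]=2Jh/(1-k^2h^2)$. On a $d$-regular graph with $d\ge3$, the increments of this function between consecutive values of $h=(P\sigma)_i$ are not all equal. Kolmogorov's cycle criterion therefore fails at any edge that lies in no triangle, and there is no detailed balance.

For $\lambda=0$ the drift at $m=u$ is

$$b(u)=(1-u)w(-u)-(1+u)w(u)=(1+u)w(u)\Big[\exp\frac{2u(J-F(u))}{1-k^2u^2}-1\Big],\tag{2}$$

where

$$F(u)=(1-k^2u^2)\frac{\operatorname{artanh}u}{u}=1+\sum_{j\ge1}\Big(\frac1{2j+1}-\frac{k^2}{2j-1}\Big)u^{2j}.$$

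For $k^2\le1/3$ the function $F$ increases on $(0,1)$. For $k^2>1/3$ the coefficients in the sum change sign once, say at $j=j_0$. With $y=u^2$, the function $y^{1-j_0}dF/dy$ then has a positive derivative. Since $F\to\infty$ as $u\to1$, $F$ has a unique minimum in $(0,1)$, and it is nondegenerate.

There are thus three kinds of points $(k^\circ,J^\circ)$ at which $b\le0$ on $[0,1]$ and $b$ has a zero $u^\circ$ of order $n>1$.

| | position | $u^\circ$ | $n$ | $A^\circ/G^\circ$ |
|---|---|---|---|---|
| critical line | $J=1,\ k^2<1/3$ | $0$ | 3 | $1/3-k^2$ |
| tricritical point | $J=1,\ k^2=1/3$ | $0$ | 5 | $4/45$ |
| limit of stability | $J=\min F,\ k^2>1/3$ | minimizer of $F$ | 2 | $F''(u^\circ)/2$ |

Here $e=1$ for odd $n$ and $e=0$ for $n=2$, and

$$A^\circ=-b^{(n)}(u^\circ)/n!,\qquad G^\circ=\partial_J\partial_u^eb(u^\circ),\qquad D^\circ=2(1+u^\circ)w(u^\circ).$$

By (2), $G^\circ=D^\circ$ for odd $n$, and $G^\circ=D^\circ u^\circ/(1-k^2u^{\circ2})$ for $n=2$.

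For real $\gamma$ consider the diffusion

$$dX=(\gamma X^e-X^n)\,dt+\sqrt2\,d\mathcal W,\tag{3}$$

with $\mathcal W$ a Brownian motion. Let $x_0=0$ for odd $n$ and $x_0=-\infty$ for $n=2$. Let $\mathcal T_n(\gamma)$ be the time needed to reach $x_0$, in the limit where the starting point tends to $+\infty$. The variable $\mathcal T_2$ was studied in detail in [7].

**Theorem.** *Fix a point $(k^\circ,J^\circ)$ from the table. There are $\lambda_0,C>0$, depending only on this point, with the following property. To every network with $\lambda\le\lambda_0$ one can assign positive numbers $k_N,J_N,A,D,G$ within $C\lambda^{1/10}$ of $k^\circ,J^\circ,A^\circ,D^\circ,G^\circ$, with $k_N=k^\circ$ unless $n=5$. Put*

$$\ell=\Big(\frac D{AN}\Big)^{1/(n+1)},\qquad\Theta=\frac{N\ell^2}D\asymp N^{(n-1)/(n+1)}.$$

*Fix $\gamma$ and run the model at $k=k_N$, $J=J_N+\gamma(A/G)\ell^{\,n-e}$. Then, along every sequence of such networks with $N\to\infty$,*

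$$\tau/\Theta\longrightarrow\mathcal T_n(\gamma)$$

*in distribution and with all moments.*

The standard formula for mean passage times gives

$$\mathbb E\mathcal T_n(\gamma)=\int_{x_0}^\infty dy\int_y^\infty dx\,\exp\Big[\gamma\frac{x^{e+1}-y^{e+1}}{e+1}-\frac{x^{n+1}-y^{n+1}}{n+1}\Big].$$

This increases from $0$ to $\infty$ with $\gamma$. The transition is therefore located within a window of width $N^{-1/2}$ for $n=3$, and $N^{-2/3}$ in the other two cases. At $\gamma=0$, substituting $y=tx$ for odd $n$ and $s=x-y$ for $n=2$, we find

$$\mathbb E\mathcal T_3=\frac{\sqrt2\,\Gamma(1/4)^2}{16},\qquad\mathbb E\mathcal T_5=\frac{\Gamma(1/6)^2}{6^{5/3}\sqrt3},\qquad\mathbb E\mathcal T_2=\frac{12^{1/6}\sqrt\pi\,\Gamma(1/6)}3.$$

For example, on the critical line of the original model,

$$\mathbb E\tau\sim\frac{\sqrt2\,\Gamma(1/4)^2}{32}\,e^{\sqrt{2/\Delta}}\Big(\frac13-\frac\Delta2\Big)^{-1/2}N^{1/2}.$$

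Below, $\eta=\lambda^{1/10}$ is assumed small and $(k,J)$ stays in a small fixed neighbourhood of $(k^\circ,J^\circ)$. Constants $c,C>0$ depend only on that point. Constants in $O(\cdot)$ may also depend on $\gamma$ and on fixed space and time ranges, but the required smallness of $\eta$ does not.

## III. MASTER EQUATION

Let $\sigma^i$ be $\sigma$ with ball $i$ moved. Put $D_if=f(\sigma^i)-f(\sigma)$ and $\partial_if=-\sigma_iD_if/2$. Then $\partial_if$ does not depend on $\sigma_i$, and $\partial_i^2=0$. We work with the backward generator $Lf=\sum_ic_iD_if$ and with $\Gamma(f)=\sum_ic_i(D_if)^2$.

### A. Dynamics with a frozen order parameter

We have $P\sigma=m+Q\sigma$. Replace $m$ here by a free parameter $u$, and let $L_u$ be the generator with rates $w(\sigma_ih_i)$, where $h=u+Q\sigma$. For this purpose extend $w$ from $[-1,1]$ to a periodic function of fixed period, smooth in $(x,k,J)$, with $w\ge w_0>0$. Writing $w(\pm x)=\alpha(x)\mp\beta(x)$, we have

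$$L_uf=\sum_jB_j\partial_jf,\qquad B_j=2\beta(h_j)-2\alpha(h_j)\sigma_j,\qquad\alpha\ge w_0.$$

The semigroup $S_t$ of $L_u$ and its steady state $\mu$ depend on $\vartheta=(u,k,J)$.

Let $\|v\|_q=\langle|v|^q\rangle^{1/q}$. Take a tuple $p=(p_1,\dots,p_r)$ of positive integers with sum $|p|\le18$, and put $q_a=20/p_a$. The $p$-norm of an $r$-tensor $H$ is the maximum of

$$H[v^1,\dots,v^r]=\sum H_{i_1\dots i_r}v^1_{i_1}\cdots v^r_{i_r}$$

over $\|v^a\|_{q_a}\le1$. Let $[f]_p$ be the maximum over $\sigma$ of the $p$-norm of $\partial_{i_1}\cdots\partial_{i_r}f$. Finally, let $\mathcal N_K(f)=\sum_{|p|\le K}[f]_p$, summing over tuples of all lengths.

We use two elementary facts.

**(F1)** Rows and columns of $Q$ have Euclidean length at most $\lambda$, and absolute sums at most 2. By Riesz–Thorin interpolation, $\|Qv\|_q\le2\eta\|v\|_q$ for $20/19\le q\le20$.

**(F2)** Suppose $\sum_j|y_{ji}|^2\le\delta^2$ for every $i$. Multiplying a tensor entrywise by $y_{ji}$, where $j,i$ are two of its indices, multiplies its norm by at most $C\delta$. Indeed, with independent random signs $\zeta_l$ we have $y_{ji}=\mathbb E[\zeta_j\sum_ly_{li}\zeta_l]$. The two factors can be absorbed into the test vectors, and Khintchine's inequality gives the bound. Taking for $y$ the identity shows that deleting all entries with repeated indices is a bounded operation.

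**Lemma 1.** *Let $1\le K\le18$.*

*(a) If $L'$ is $L_u$ or one of its $\vartheta$-derivatives of order at most 6, then $\sup|L'f|+\mathcal N_{K-1}(L'f)\le C\mathcal N_K(f)$.*

*(b) $\mathcal N_K(S_tf)\le Ce^{-w_0t}\mathcal N_K(f)$.*

*Proof.* Expand $\alpha$ and $\beta$ in Fourier series. Then $B_j$ is a combination of the functions

$$Z_j=\sigma_j^\omega E_j,\qquad E_j=e^{\mathrm i\xi(Q\sigma)_j},\qquad\omega\in\{0,1\}.$$

The coefficients do not depend on $j$. They and their $\vartheta$-derivatives decay faster than any power of $\xi$, so we may absorb polynomials in $\xi$ into $C$.

Moving ball $i$ multiplies $E_j$ by $1+y_{ji}$, where $y_{ji}=e^{-2\mathrm i\xi\sigma_iQ_{ji}}-1$ and $|y_{ji}|\le C|Q_{ji}|$. Iterate the rule $\partial_i(Zg)=(\partial_iZ)g+Z(\sigma^i)\partial_ig$. For distinct indices $I=(i_1,\dots,i_r)$ this gives

$$\partial_I\sum_jZ_j\partial_jf=\sum_{\mathcal A\subset\{1,\dots,r\}}\sum_jZ_j\prod_{a\in\mathcal A}\Lambda_{ji_a}\prod_{a\notin\mathcal A}(1+y_{ji_a})\;\partial_j\Big(\prod_{a\notin\mathcal A}\partial_{i_a}\Big)f,\tag{4}$$

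where $\Lambda_{ji}=-\sigma_iy_{ji}/2+\omega1_{i=j}\sigma_j(1+y_{jj})$. Write $\Lambda=\omega\operatorname{diag}(\sigma)+\Lambda'$. The matrix $\Lambda'-\mathrm i\xi Q$ has absolute row and column sums at most $C\lambda$. Hence $\|\Lambda'v\|_q\le C\eta\|v\|_q$ in the range of (F1).

Test (4) against $v^1,\dots,v^r$. The factors $1+y$ and the restriction to distinct indices are handled by (F2). The index $j$ is tested against the vector $Z\prod_{a\in\mathcal A}\Lambda v^a$. By Hölder's inequality, a term with $\mathcal A\neq\emptyset$ is at most $C[f]_{p'}$, where $p'$ arises from $p$ by merging the entries in $\mathcal A$ into their sum. The term $\mathcal A=\emptyset$ is at most $C[f]_{(p,1)}$. Also $\sup|L'f|\le C[f]_{(1)}$. This proves (a).

For (b), put $M(t)=[S_tf]_p$ and let $H(\sigma)$ be the $r$th derivative tensor of $S_tf$. Choose $\sigma$ and unit vectors $v=(v^1,\dots,v^r)$ with $H(\sigma)[v]=M$. The function $M$ is locally Lipschitz. Wherever it is differentiable, $M'$ equals the $r$th derivative of $L_uS_tf$ at $\sigma$, tested against $v$. We estimate the terms of (4).

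*Terms with $|\mathcal A|\ge2$* are bounded by seminorms $[S_tf]_{p'}$ with $|p'|=|p|$ and $p'$ shorter than $p$.

*Terms with $\mathcal A=\{a\}$.* All parts containing $\Lambda'$ or a factor $y$ are at most $C\eta M$. The remaining part sums to $-2H[\dots,\alpha(h)v^a,\dots]$. For small $s>0$ we have $\|(1-s\alpha(h))v^a\|_{q_a}\le1-sw_0$, so $H[\dots,(1-s\alpha(h))v^a,\dots]\le M(1-sw_0)$. The remaining part is therefore at most $-2w_0M$.

*The term $\mathcal A=\emptyset$* contains one derivative too many and must be absorbed. Put

$$\epsilon_j=M-H(\sigma^j)[v]\ge0,\qquad s_j=\frac1N\sum_{a,i}|v^a_i|^{q_a}Q_{ji}^2,$$

so that $\sum_js_j\le r\lambda^2$. Expand the product of the factors $1+y$. The leading part gives $\sum_jw(\sigma_jh_j)D_jH[v]\le-w_0\sum_j\epsilon_j$. For each $j$, the other parts are combinations, with bounded total weight, of the quantities $D_jH[v_S]$. Here $S\ne\emptyset$ is a set of slots, and $v_S$ is obtained by multiplying $v^a$, for $a\in S$, by real vectors $g^a$ with $|g_i^a|\le|Q_{ji}|$. We claim that for $1\le R\le1/\lambda$,

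$$|D_jH[v_S]|\le\epsilon_j/R+CRMs_j.\tag{5}$$

Set $g^a=0$ for $a\notin S$, and let $l_a=\langle|v^a|^{q_a}g^a\rangle$, so that $l_a^2\le s_j$. We have $(1+x)^q\le1+qx+Cx^2$ for $|x|\le1$. Hence, for any signs $z_a$,

$$\prod_a\|v^a(1+Rz_ag^a)\|_{q_a}\le1+R\sum_az_al_a+CR^2s_j.$$

It follows that for both $\sigma'=\sigma$ and $\sigma'=\sigma^j$ the function

$$z\mapsto M\Big(1+R\sum_az_al_a+CR^2s_j\Big)-H(\sigma')\big[v(1+Rzg)\big]$$

is nonnegative on $\{\pm1\}^r$. Its mean is $CR^2Ms_j$ in the first case and $CR^2Ms_j+\epsilon_j$ in the second. The Walsh coefficients of a nonnegative function are bounded in modulus by its mean. The two coefficients of $\prod_{a\in S}z_a$ differ by $R^{|S|}D_jH[v_S]$, and (5) follows.

Take for $R$ a large constant, so that $-w_0\epsilon_j$ absorbs the terms $\epsilon_j/R$. The whole term $\mathcal A=\emptyset$ is then at most $C\lambda^2M$. Altogether,

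$$M'\le-(2rw_0-C\eta)M+C\sum_{p'\text{ shorter},\ |p'|=|p|}[S_tf]_{p'}.$$

Induction on $r$ proves (b). ∎

For a function $f(\vartheta,\sigma)$ and $s\le6$, let $|f|_s$ be the supremum of $\sup|f'|+\mathcal N_{12+s-j}(f')$ over $\vartheta$ and over all $\vartheta$-derivatives $f'$ of order $j\le s$. With $\kappa=w_0/2$ we have

$$|\mu f|_s\le C|f|_s,\qquad|S_tf-\mu f|_s\le Ce^{-\kappa t}|f|_s.\tag{6}$$

To see this, differentiate $\partial_tS_tf=L_uS_tf$ in $\vartheta$. A derivative of order $j$ solves the same equation with a source, made of operators $L'$ applied to derivatives of lower order. By Lemma 1 and Duhamel's formula, its seminorm $\mathcal N_{12+s-j}$ is at most $C(1+t)^je^{-w_0t}|f|_s$. By part (a), so is the supremum of its time derivative. Integration from $t$ to $\infty$ gives (6).

Consequently $\mathcal Rf=\int_0^\infty(S_tf-\mu f)\,dt$ satisfies $L_u\mathcal Rf=\mu f-f$, $\mu\mathcal Rf=0$ and $|\mathcal Rf|_s\le C|f|_s$.

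### B. The steady-state equation on a network

Define $\rho=L_um-2\beta(u)+2\alpha(u)m$. This is a Fourier combination of the functions $\langle Z-\sigma^\omega\rangle$. We claim that $|\rho|_6\le C\eta$.

The supremum is at most $C\|Q\sigma\|_1\le C\lambda$. The first derivative, tested against $v$, is $\langle Z\Lambda'v\rangle+\omega\langle(E-1)v\rangle$, which is at most $C\eta$ by (F1). For $r\ge2$ distinct indices, the derivative is $N^{-1}\sum_jZ_j\prod_a\Lambda_{ji_a}$, and every surviving term contains a factor $\Lambda'$. Hölder's inequality and (F2) complete the estimate.

Since $b(u)=2\beta(u)-2u\alpha(u)$ and $\mu(L_um)=0$, we may define

$$b_N(u)=b(u)+\mu\rho=2\alpha(u)(\mu m-u).\tag{7}$$

The equation $b_N(u)=0$ is the network counterpart of the flux balance of [3]. The function $b_N$ is odd in $u$. By (6), it is within $C\eta$ of $b$ in the $C^6$ norm in $(u,k,J)$.

We define $(u_*,k_N,J_N)$ as follows.

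- For $n=3$, put $u_*=0$ and solve $b_N'(0)=0$ for $J$.
- For $n=5$, put $u_*=0$ and solve $b_N'(0)=b_N'''(0)=0$ for $(k,J)$.
- For $n=2$, solve $b_N(u_*)=b_N'(u_*)=0$ for $(u_*,J)$.

By (2), the corresponding systems for $b$ have nonsingular Jacobians. For $n=5$, note that $b'(0)=2w(0)(J-1)$, while $b'''(0)=12w(0)(k^2-1/3)$ at $J=1$. The inverse function theorem gives a solution $\vartheta_*=(u_*,k_N,J_N)$ within $C\eta$ of the mean-field one. There $b_N$ has a zero of order exactly $n$.

From now on $k=k_N$ and $J-J_N=O(\ell^{n-e})$. Let $\mathcal I=[0,1]$ for odd $n$ and $\mathcal I=[u^\circ/4,1]$ for $n=2$. Taylor's formula near the zeros of $b$, and closeness to $b$ elsewhere, give for large $N$

$$\begin{aligned}|b_N(u)|&\le C|u-u_*|^n+O(\ell^n)&&\text{on }[-1,1],\\ b_N(u)&\le-c|u-u_*|^n+O(\ell^n)&&\text{on }\mathcal I,\\ b_N(u)&\le-cu&&\text{on }[0,3u^\circ/4]\text{ if }n=2.\end{aligned}\tag{8}$$

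For odd $n$ we used $b_N(0)=0$ and Young's inequality to bound the perturbation $O(\ell^{n-1}|u|)$.

### C. The slow variable

Write $f^\sharp$ for $f$ evaluated at $u=m(\sigma)$. At the configuration $\sigma$, the true rates are those of $L_u$ with $u=m(\sigma)$. A Taylor expansion in $D_im=\mp2/N$ gives

$$Lf^\sharp=(L_uf)^\sharp+(\partial_uf)^\sharp Lm+O(|f|_2/N),\qquad\sum_i(D_if^\sharp)^2\le C|f|_1^2/N.\tag{9}$$

The mixed term is bounded using $[\partial_uf]_{(1)}$. The second estimate uses $[f]_{(10)}=\max_\sigma\|N\partial f\|_2$.

Define in turn

$$f_1=\rho-\mu\rho,\quad\chi=\mathcal R\rho,\quad a=\frac1{1-\mu\,\partial_u\chi},\quad\varphi=a\chi,\quad f_2=\partial_u\varphi-\mu\,\partial_u\varphi.$$

By (6), $a-1$, $\varphi$, $f_1$ and $f_2$ all have norm $|\cdot|_4$ at most $C\eta$. Moreover $\mu\,\partial_u\varphi=a-1$ and $Lm=b_N(m)+f_1^\sharp$.

The slow variable $\Phi$, and a measure $V$ of the distance from the frozen steady state, are

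$$\Phi=m+\varphi^\sharp,\qquad V=\sum_{j=1,2}\int_0^\infty e^{\kappa t}\big((S_tf_j)^\sharp\big)^2dt.$$

Let $\mathcal E=(f_1^\sharp)^2+(f_2^\sharp)^2+V$. Since $L_u\varphi=-af_1$, formula (9) gives

$$L\Phi=a(m)b_N(m)+f_2^\sharp\,\big(b_N(m)+f_1^\sharp\big)+O(1/N).\tag{10}$$

Next apply (9) to $S_tf_j$, use $Lg^2=2gLg+\Gamma(g)$, and integrate by parts in $t$. With (6) and the Cauchy–Schwarz inequality we get

$$LV\le-(f_1^\sharp)^2-(f_2^\sharp)^2-\kappa V+C\eta\sqrt V\,|b_N(m)+f_1^\sharp|+C\eta^2/N.$$

For small $\eta$ this implies

$$LV\le-c\,\mathcal E+C\eta^2\big(b_N(m)^2+1/N\big).\tag{11}$$

We have $\chi=\int_0^\infty S_tf_1\,dt$, and $\sqrt V$ is an $L^2$ norm of the functions $(S_tf_j)^\sharp$. Therefore

$$|\Phi-m|\le C\sqrt V,\qquad V\le C\eta^2,\qquad\Gamma(\Phi)+\Gamma(\sqrt V)\le C/N.\tag{12}$$

In particular, $\Phi$ and $\sqrt V$ have jumps of size $O(N^{-1/2})=o(\ell)$.

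We now define the constants of the theorem, with everything evaluated at $\vartheta_*$:

$$A=-a\,b_N^{(n)}/n!,\qquad G=a\,\partial_J\partial_u^eb_N,\qquad D=\tfrac12\mu g,$$

where

$$g=4a^2\langle c\,y^2\rangle,\qquad y_i=N\partial_i(m+\chi),\qquad c_i=w(\sigma_ih_i).$$

Since $\|y-1\|_2\le C\eta$ and $\mu m=u_*$, these constants are within $C\eta$ of $A^\circ,G^\circ,D^\circ$.

We shall need the bound $\mathcal N_1(g)\le C$. The symmetric matrix $K_{il}=\partial_ly_i$ and the vector $y$ satisfy

$$\|Kx\|_{20/9}\le C\|x\|_{20},\qquad\|y\|_{20/9}\le C,$$

by the bounds on $[\chi]_{(1,11)}$ and $[\chi]_{(11)}$. The product rule gives

$$\partial_l(c_iy_i^2)=2c_iy_iK_{il}+O\big((1_{i=l}+|Q_{il}|)\,y_i^2+K_{il}^2\big).$$

Multiply by $v_l/N$ with $\|v\|_{20}\le1$ and sum over $i$ and $l$. The first two contributions are bounded by Hölder's inequality. With random signs $\zeta$, the last one is at most $C\,\mathbb E\langle|v|(K\zeta)^2\rangle\le C$. This proves the bound.

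### D. Diffusion limit

**Lemma 2.** *Take $J$ as in the theorem. Suppose that initially $V=O(\ell^2)$ and $(\Phi-u_*)/\ell\to x$. Stop the process $X^N_t=(\Phi(\sigma_{\Theta t})-u_*)/\ell$ when it leaves a fixed bounded interval around $x$, or at a fixed time. Then $X^N$ converges in law to the solution of (3) started at $x$ and stopped in the same way. Up to the stopping time, and in the original time units,*

$$\mathbb E\int\mathcal E\,dt=O(\ell^2).\tag{13}$$

*If initially $V=O(1/N)$, then also $\sup V/\ell^2\to0$ in probability.*

*Proof.* Recall that $\ell^{n+1}\asymp1/N$ and $\Theta\asymp\ell^{1-n}$. Before stopping, $|m-u_*|\le O(\ell)+C\sqrt V$. By (8), $b_N(m)^2\le CV+O(1/N)$. Thus (11) gives $LV\le-c\mathcal E+O(1/N)$, and Dynkin's formula gives (13).

From (12), $\Gamma(V)\le C(V+1/N)/N$. Hence $LV^2\le O(N^{-2})$. If initially $V=O(1/N)$, the maximal inequality gives

$$\mathbb P(\sup V\ge\delta\ell^2)=O\big(\Theta N^{-2}\delta^{-2}\ell^{-4}\big)=O(\delta^{-2}/\Theta)\to0.$$

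For the drift, put $\mathcal B=ab_N$. Before stopping, $\mathcal B'(\Phi)=O(\ell^{n-1})$. By (10) and (12),

$$L\Phi=\mathcal B(\Phi)+O\big(\mathcal E+1/N+\ell^{n-1}\sqrt V\big).$$

By (13), the time integral of the error has expectation $O(\ell^2+\ell^{(n+1)/2})=o(\ell)$. Taylor's formula and the choice of $\ell,\Theta,J$ give $\Theta\,\mathcal B(u_*+\ell x)/\ell\to\gamma x^e-x^n$, locally uniformly.

For the noise, use $1+\partial_u\varphi=a+f_2$. Up to an error of Euclidean length $O(N^{-3/2})$,

$$D_i\Phi=(a+f_2)^\sharp D_im+(aD_i\chi)^\sharp.$$

Replacing the parameters by $\vartheta_*$, we obtain

$$N\Gamma(\Phi)=g+O\big(|f_2^\sharp|+|m-u_*|+\ell\big).$$

The time average of this error tends to zero by (13).

It remains to average $g$. Let $\psi=\mathcal Rg$, taken at $\vartheta_*$. By Lemma 1 with $K=1$, both $\sup|\psi|$ and $\mathcal N_1(\psi)$ are bounded. So $\Gamma(\psi)\le C$ and $L\psi=2D-g+O(|m-u_*|+\ell)$. The martingale associated with $\psi$ is $O(\sqrt\Theta)$ in $L^2$. Hence $\Theta^{-1}\int(g-2D)\,dt\to0$ in probability, uniformly up to the stopping time.

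Thus $X^N$ has vanishing jumps, its drift converges to that of (3), and its predictable quadratic variation converges to $2t$. Since (3) has a unique solution up to any exit time, the diffusion approximation theorem [15, Theorem 7.4.1] applies. ∎

## IV. THE CHARACTERISTIC TIME

Lemma 2 describes the passage through the bottleneck at $u_*$. We now show that the remaining parts of the trajectory take negligible time.

Let $Y=\Phi+C_0V$, with $C_0$ a large constant and $C_0\eta\le1$. Then $|Y-m|\le C\sqrt V$ and $\Gamma(Y)\le C/N$. By (10) and (11),

$$LY\le b_N(m)+C\eta|b_N(m)|-(cC_0-1)\mathcal E+C/N,\tag{14}$$

with constants independent of $C_0$. We also have $|Y-u_*|^n\le C(|m-u_*|^n+V)$. Choosing first $C_0$ and then $\eta$, we obtain from (8)

$$LY\le-c|Y-u_*|^n+O(\ell^n)\qquad\text{when }m\in\mathcal I.\tag{15}$$

### A. Approach to the bottleneck

Put $W=(Y-u_*)_+^2+V$ and fix a large $K$. Let $\tau_K$ be the first time at which one of the following holds:

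- $W\le K^2\ell^2$;
- $m\le0$;
- $n=2$ and $Y\le u_*-K\ell$.

Before $\tau_K$ we have $m\in\mathcal I$ and $|m-u_*|\le(Y-u_*)_++K\ell+C\sqrt V$. Since $(K\ell)^{2n}=o(1/N)$, it follows for large $N$ that

$$b_N(m)^2\le C\big[(Y-u_*)_+^{n+1}+V+1/N\big].$$

Then (11), (15) and Young's inequality give

$$LW\le-cW^{(n+1)/2}+O(1/N),$$

with an implied constant independent of $K$. For large $K$, the first term dominates before $\tau_K$.

The function $-W^{(1-n)/2}$ is increasing and concave in $W$, so its drift is at most $-c$. As $\sqrt W$ has jumps $o(\ell)$, optional stopping yields

$$\mathbb E\tau_K\le C\,\Theta/K^{n-1}.\tag{16}$$

If only the first of the three conditions holds at $\tau_K$, then $V\le K^2\ell^2$ and $|\Phi-u_*|\le CK\ell$. Lemma 2 applies to such configurations.

### B. Collapse of the asymmetric state

This step is needed only for $n=2$. Suppose that $Y\le u_*-K\ell$. Choose a large $K_0$, independent of $K$, and take $K>K_0$. In the region $u^\circ/2\le Y\le u_*-K_0\ell$, inequality (15) gives

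$$L\frac1{u_*-Y}\le-c+O(K_0^{-2})\le-c/2.$$

The initial value of this positive function is at most $1/(K\ell)$. So the region is left in mean time at most $C\Theta/K$, and it is left upwards with probability at most $K_0/K$.

Suppose now that $Y<u^\circ/2$, and consider the region $0<m<3u^\circ/4$. There $LY\le C/N$ by (8) and (14). Doob's inequality shows that an upward exit within time $O(\ln N)$ has vanishing probability.

Put $x=\sqrt N\,m$. Using $Lm=b_N(m)+f_1^\sharp$, (8) and (11), we find in this region

$$\begin{aligned}L(-e^{-x})&\le e^{-x}\big(\sqrt N|f_1^\sharp|-w_0\big)\le-\tfrac12w_0e^{-x}+CN\mathcal E,\\ Lx^2&\le-cx^2+C+CN\mathcal E,\\ L(NV)&\le-cN\mathcal E+C\eta^2(1+x^2).\end{aligned}$$

Let $U=3-e^{-x}+c_1x^2+C_1NV$. Choose $c_1$ so small that $\tfrac12w_0e^{-x}+c_1(cx^2-C)$ is at least a positive multiple of $1+x^2$ for $x\ge0$. Then choose $C_1$ to absorb the terms $N\mathcal E$. For small $\eta$ we get $LU\le-cU$.

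Up to and including the exit, $1\le U\le CN$. The probability of remaining in the region for a time $t$ is therefore at most $CNe^{-ct}$. So $m\le0$ is reached within time $O(\ln N)$ with probability tending to one.

### C. Proof of the theorem

*Upper bound.* By (16), $\tau_K/\Theta$ is small when $K$ is large. If $m\le0$ at $\tau_K$, we are done. If $n=2$ and $Y\le u_*-K\ell$, part B applies. Otherwise we restart at $\tau_K$ and use Lemma 2. A subsequence argument makes that lemma uniform over the possible initial configurations.

Let $x_1=0$ for odd $n$ and $x_1=-2K$ for $n=2$. From any starting point, the diffusion (3) reaches $(-\infty,x_1]$ in a time stochastically bounded by $\mathcal T_n(\gamma)$. In every subsequent time interval starting at that moment, it spends a positive time strictly below $x_1$.

By (13), for each $\delta>0$ the times at which $\sqrt V>\delta\ell$ have total length $o(\Theta)$ in probability. So, with probability tending to one, at one of the times spent below $x_1$ we have $m\le0$ for odd $n$, and $Y\le u_*-K\ell$ for $n=2$. In the latter case part B finishes the passage. Letting $N\to\infty$ and then $K\to\infty$, we get

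$$\limsup\mathbb P(\tau>t\Theta)\le\mathbb P(\mathcal T_n(\gamma)\ge t).\tag{17}$$

*Lower bound.* The function $w$ decreases on $[-1,1]$ and $P$ has nonnegative entries. The usual coupling of two copies of the process therefore preserves the coordinatewise order. Hence $\tau$ stochastically dominates the passage time from any other initial configuration.

Draw the initial configuration from $\mu$ at $u=u_*+K\ell$. By (7) and (8), $\mu m-u=O(\ell^n)$. For any $f$, (6) gives

$$\operatorname{Var}_\mu f=\int_0^\infty\mu\Big[\sum_iw(\sigma_ih_i)(D_iS_tf)^2\Big]dt\le C|f|_0^2/N.$$

Thus $\mu(m-u)^2=O(1/N)$. Apply the same variance bound to $S_tf_j$, and use $|(S_tf_j)^\sharp-S_tf_j|\le Ce^{-\kappa t}|m-u|$. This gives $\mu V=O(1/N)$. We can therefore choose initial configurations with $V=O(1/N)$ and $(\Phi-u_*)/\ell\to K$.

By Lemma 2, $m-\Phi=o(\ell)$ uniformly until the stopping time. For odd $n$ and any $\delta>0$, $m$ thus stays positive while $X^N\ge\delta$, with probability tending to one. For $n=2$ it stays positive while $X^N$ is bounded. Enlarge the stopping interval, and let $\delta\to0$ and $K\to\infty$. We obtain

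$$\liminf\mathbb P(\tau>t\Theta)\ge\mathbb P(\mathcal T_n(\gamma)>t).$$

Together with (17), this proves convergence in distribution.

*Moments.* By (17) there is $t_0$ such that $\mathbb P(\tau>t_0\Theta)\le1/2$ for large $N$. By the monotone coupling, the same bound holds from every initial configuration. The Markov property gives $\mathbb P(\tau>jt_0\Theta)\le2^{-j}$, so all moments converge. ∎

## V. CONCLUSIONS

The exponents $z=1/2$, $2/3$ and $1/3$ of the urn model require neither a global temperature nor detailed balance. They hold when each ball interacts with a fixed, sufficiently large number of others, provided that the network is a good expander. The network moves the transition points and changes the units of time and of the order parameter. It leaves the limiting distributions of the characteristic time unchanged. The temperature law entered the proof only through its smoothness, its monotonicity and the zeros of $b$, so other laws with the same properties can be treated in the same way.

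Several questions remain open. We have not computed $\lambda_0$, and the proof gives a very small value. The displaced points are specified by Eq. (7) rather than in closed form. We have also not treated the exponentially long lifetimes at a fixed distance inside the asymmetric region, or the line of first-order transitions. On a sparse network, locating that line will require a substitute for the free energy.
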